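\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Optimal Measures for Squared Simplex Volumes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Potential energy, optimal measures, random simplices, isotropic measures}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk: the mean squared volume of a simplex with $k\ge 3$ independent, identically distributed vertices on the sphere is maximized precisely by the balanced isotropic measures. In coordinates with equal second moments, the energy splits into terms which all obey the same sharp bound. The maximum and the maximizers are then read off together, without positive definite kernels, eigenvalues, or inequalities between means.
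\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many extremal problems in geometry ask for the probability measures $\mu$ which optimize an energy integral
\begin{equation*}
I_K(\mu)=\int\cdots\int K(x_1,\ldots,x_k)\,d\mu(x_1)\cdots d\mu(x_k).
\end{equation*}
For $k=2$ the model kernels are the powers of the distance. Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk \cite{BFGMPV} studied the following counterpart of the distance for more inputs.

\medskip
\noindent\textbf{The potential $A$.} For $2\le k\le d+1$ and $x_1,\ldots,x_k\in\mathbb R^d$, we write $A(x_1,\ldots,x_k)$ for the $(k-1)$-dimensional volume of the convex hull of these points. Thus $I_{A^2}(\mu)$ is the mean squared volume of a random simplex whose vertices are drawn independently from $\mu$.
\medskip

Their main result \cite[Theorem 7.1]{BFGMPV} states that, for $3\le k\le d+1$, the maximizers of $I_{A^2}$ on the sphere $\mathbb S^{d-1}$ are exactly the balanced isotropic measures (see Section \ref{sec:not} for definitions). Their proof expands a bordered Gram determinant into two sums. One is controlled by a theorem of Cahill and Casazza \cite{CC} on parallelepipeds, and the other by $k$-positive definite kernels coming from semidefinite programming.

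The shortest earlier route known to us goes through the work of Pronzato, Wynn, and Zhigljavsky. They proved in \cite[Theorem 3.1]{PWZ} that
\begin{equation}\label{eq:PWZ}
I_{A^2}(\mu)=\frac{k}{(k-1)!}\sum_{i_1<\cdots<i_{k-1}}\lambda_{i_1}\cdots\lambda_{i_{k-1}},
\end{equation}
where $\lambda_1,\ldots,\lambda_d$ are the eigenvalues of the covariance matrix of $\mu$. They also gave a criterion for optimality, which the uniform measure on the sphere satisfies. For any $\mu$ on the sphere one has $\sum_i\lambda_i=1-\|\int x\,d\mu\|^2$, so the full theorem follows from \eqref{eq:PWZ} and Maclaurin's inequality with its case of equality \cite[Theorem 52]{HLP}.

We show that neither the formula \eqref{eq:PWZ} nor Maclaurin's inequality is needed. Like \cite{PWZ}, we split $A^2$ into the contributions of the coordinate subspaces. However, we choose the coordinates to have \emph{equal} second moments, rather than to be uncorrelated. This has two effects:
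\begin{itemize}
\item The Gram--Schmidt process bounds each contribution separately by one and the same constant, and the sum of these constants is the maximum.
\item Equality holds exactly when the coordinates and the constant function are pairwise orthogonal in $L^2(\mu)$, which is what it means for $\mu$ to be balanced and isotropic.
\end{itemize}
The argument applies to all measures on $\mathbb R^d$ with unit second moment, a setting treated in \cite[Theorem 5.3]{BFGMPV} for $k=d+1$. Its ingredients are classical, and our contribution is only the way in which they are combined.

Section \ref{sec:not} fixes the notation and proves two elementary lemmas. Section \ref{sec:main} contains the theorem and its proof, followed by a comparison with the route through \eqref{eq:PWZ}.

\section{Background and notation}\label{sec:not}

Let $\mathcal P^*(\mathbb R^d)$ be the set of Borel probability measures on $\mathbb R^d$ with $\int\|x\|^2\,d\mu(x)=1$. It contains the set $\mathcal P(\mathbb S^{d-1})$ of Borel probability measures on the unit sphere. The norm of $L^2(\mu)$ is denoted by $\|\cdot\|_\mu$, and the $k$-fold product of $\mu$ by $\mu^k$.

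We use two textbook facts about a real $d\times n$ matrix $B$ with $n\le d$. Its columns span a parallelepiped of squared volume $\det(B^TB)$, and, by the Cauchy--Binet formula \cite[Section 0.8.7]{HJ},
\begin{equation}\label{eq:CB}
\det(B^TB)=\sum_{J\subseteq\{1,\ldots,d\},\ |J|=n}(\det B_J)^2,
\end{equation}
where $B_J$ consists of the rows of $B$ indexed by $J$.

\subsection{Isotropic measures and equal second moments}
A measure $\mu\in\mathcal P^*(\mathbb R^d)$ is \emph{balanced} if $\int x\,d\mu(x)=0$, and \emph{isotropic} if $\int xx^T\,d\mu(x)=\frac1d I_d$. The uniform measure $\sigma$ on $\mathbb S^{d-1}$ has both properties, since it is invariant under sign changes and permutations of the coordinates.

In a suitable basis, every measure satisfies the diagonal part of the isotropy condition. This is the familiar fact that a rotation can make the diagonal of a matrix constant \cite[Section 2.2]{HJ}, and we include the standard proof.

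\begin{lemma}\label{lem:basis}
For every $\mu\in\mathcal P^*(\mathbb R^d)$ there is an orthonormal basis $v_1,\ldots,v_d$ of $\mathbb R^d$ such that $\int\langle x,v_i\rangle^2\,d\mu(x)=1/d$ for all $i$.
\end{lemma}

\begin{proof}
The values of the quadratic form $q(v)=\int\langle x,v\rangle^2\,d\mu(x)$ on any orthonormal basis add up to $1$. If they are not all equal, then $q(v_i)<1/d<q(v_j)$ for some $i,j$. Rotate this pair in its plane, moving $v_i$ towards the original $v_j$. By continuity, we can stop when $q(v_i)=1/d$. This increases the number of basis vectors with $q=1/d$, so at most $d$ repetitions give the required basis.
\end{proof}

\subsection{Determinants with independent columns}
The next lemma is Hadamard's inequality \cite[Section 7.8]{HJ} in the integral form given to it by Andr\'eief's identity \cite{An}. We prove it directly, without using either.

\begin{lemma}\label{lem:det}
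Let $\mu$ be a probability measure, and let $h_1,\ldots,h_k$ be nonzero real elements of $L^2(\mu)$. Then
\begin{equation*}
\int\Big(\det\big[h_i(x_j)\big]_{i,j=1}^k\Big)^2\,d\mu^k\le k!\,\prod_{i=1}^k\|h_i\|_\mu^2,
\end{equation*}
with equality if and only if $h_1,\ldots,h_k$ are pairwise orthogonal.
\end{lemma}

\begin{proof}
Subtract from each $h_i$ its orthogonal projection onto the span of $h_1,\ldots,h_{i-1}$, and call the result $g_i$. These are row operations, so
\begin{equation*}
\det\big[h_i(x_j)\big]=\det\big[g_i(x_j)\big]=\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,g_{\pi(1)}(x_1)\cdots g_{\pi(k)}(x_k).
\end{equation*}
The $g_i$ are pairwise orthogonal. By Fubini's theorem, so are the $k!$ summands in $L^2(\mu^k)$, and the integral therefore equals $k!\prod_i\|g_i\|_\mu^2$. Finally, $\|g_i\|_\mu\le\|h_i\|_\mu$, with equality exactly when $h_i$ is orthogonal to $h_1,\ldots,h_{i-1}$.
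\end{proof}

\section{Maximizing the integral of \texorpdfstring{$A^2$}{A2}}\label{sec:main}

The spherical case of the following statement is \cite[Theorem 7.1]{BFGMPV}.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $3\le k\le d+1$. Every $\mu\in\mathcal P^*(\mathbb R^d)$ satisfies
\begin{equation}\label{eq:main}
I_{A^2}(\mu)\le\frac{k}{(k-1)!\,d^{k-1}}\binom{d}{k-1},
\end{equation}
with equality if and only if $\mu$ is balanced and isotropic. In particular, the right-hand side is the maximum of $I_{A^2}$ over $\mathcal P(\mathbb S^{d-1})$, and it is attained precisely by the balanced isotropic measures on the sphere, $\sigma$ among them.
\end{theorem}

\begin{proof}
Work in the basis of Lemma \ref{lem:basis}. Put $f_0=1$ and $f_i(x)=\langle x,v_i\rangle$, so that $\|f_0\|_\mu^2=1$ and $\|f_i\|_\mu^2=1/d$ for $1\le i\le d$. For each $J\subseteq\{1,\ldots,d\}$ with $|J|=k-1$, let
\begin{equation*}
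D_J(x_1,\ldots,x_k)=\det\big[f_i(x_j)\big]_{i\in\{0\}\cup J,\ 1\le j\le k}.
\end{equation*}
The top row consists of ones. Subtracting the first column from the others thus gives $D_J=\det B_J$, where $B$ is the matrix with columns $x_2-x_1,\ldots,x_k-x_1$. These columns span a parallelepiped of volume $(k-1)!\,A$. Hence, by \eqref{eq:CB} and Lemma \ref{lem:det},
\begin{equation}\label{eq:proof}
((k-1)!)^2\,I_{A^2}(\mu)=\sum_J\int D_J^2\,d\mu^k\le\binom{d}{k-1}\frac{k!}{d^{k-1}},
\end{equation}
which is \eqref{eq:main}.

Equality holds if and only if, for every $J$, the functions $f_i$ with $i\in\{0\}\cup J$ are pairwise orthogonal. Since $k\ge3$, any two of the indices $0,\ldots,d$ lie in a common set $\{0\}\cup J$. The condition is therefore that $\int f_i\,d\mu=0$ for all $i\ge 1$, and $\int f_if_j\,d\mu=0$ for all $1\le i<j\le d$. The former says that $\mu$ is balanced. As $\int f_i^2\,d\mu=1/d$, the latter says that $\mu$ is isotropic.
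\end{proof}

\begin{remark}
For $k=2$ the bound \eqref{eq:proof} still holds, but only the pairs $\{0,i\}$ occur. The maximizers are then all balanced measures, as in the work of Bj\"orck \cite{Bj}.
\end{remark}

\begin{remark}\label{rem:V}
Let $2\le k\le d$, and let $V(x_1,\ldots,x_k)$ be the volume of the parallelepiped spanned by $x_1,\ldots,x_k$. Repeat the proof with $|J|=k$, without the row $f_0$, and with $x_1,\ldots,x_k$ as the columns of $B$. This gives $I_{V^2}(\mu)\le k!\binom dk d^{-k}$, with equality exactly for isotropic $\mu$. So the theorem of Cahill and Casazza \cite{CC}, which is an input to the proof in \cite{BFGMPV}, comes out of the same argument.
\end{remark}

\subsection{Comparison with the covariance argument}
The equality in \eqref{eq:proof} is also the first step of \cite{PWZ}. From there, the route through \eqref{eq:PWZ} evaluates each integral as $k!$ times a principal minor of the covariance matrix, expresses the sum of these minors through the eigenvalues, and then maximizes the resulting symmetric polynomial. One can shorten this by centering $\mu$ and passing to an eigenbasis at the outset. The terms then become $k!\,\lambda_{i_1}\cdots\lambda_{i_{k-1}}$. For $k\le d$ a single such term can exceed $k!/d^{k-1}$, so Maclaurin's inequality for the sum still has to be proved, along with its case of equality.

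In the proof above, the plane rotations of Lemma \ref{lem:basis} take the place of the spectral theorem, and no optimization problem remains afterwards. Hadamard's inequality has long been applied to principal minors one at a time. The point here is that in this basis all the resulting bounds are equal and simultaneously sharp. Maclaurin's bound itself becomes a consequence: if $\lambda_i\ge0$ and $\sum_i\lambda_i=1$, then Remark \ref{rem:V}, applied to the measure with masses $\lambda_i$ at the standard basis vectors, reads
\begin{equation*}
\sum_{i_1<\cdots<i_k}\lambda_{i_1}\cdots\lambda_{i_k}\le\binom dk d^{-k}.
\end{equation*}

\begin{thebibliography}{BFGMPV}

\bibitem[An]{An}
C.~Andr\'eief, \emph{Note sur une relation entre les int\'egrales d\'efinies des produits des fonctions}, M\'em. Soc. Sci. Phys. Nat. Bordeaux (3) \textbf{2} (1886), 1--14.

\bibitem[BFGMPV]{BFGMPV}
D.~Bilyk, D.~Ferizovi\'c, A.~Glazyrin, R.~W.~Matzke, J.~Park, and O.~Vlasiuk, \emph{Optimal measures for multivariate geometric potentials}, arXiv:2303.14258 (2023).

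\bibitem[Bj]{Bj}
G.~Bj\"orck, \emph{Distributions of positive mass, which maximize a certain generalized energy integral}, Ark. Mat. \textbf{3} (1956), 255--269.

\bibitem[CC]{CC}
J.~Cahill and P.~G.~Casazza, \emph{Optimal Parseval frames: Total coherence and total volume}, arXiv:1910.01733 (2019).

\bibitem[HLP]{HLP}
G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[HJ]{HJ}
R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem[PWZ]{PWZ}
L.~Pronzato, H.~P.~Wynn, and A.~A.~Zhigljavsky, \emph{Extended generalised variances, with applications}, Bernoulli \textbf{23} (2017), no.~4A, 2617--2642; arXiv:1411.6428.

\end{thebibliography}

\end{document}
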